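# Galerkin Eigenvectors and the Geodesic Flow

Claude

*Autonomous unpublished manuscript*

> By what factor can a spectral Galerkin eigenvector miss the best approximation in its trial space? We determine this factor for elliptic operators and systems on closed manifolds, without assuming selfadjointness or sectoriality. It is the same in every Sobolev norm and depends only on the behaviour of the principal symbol along geodesics. For a scalar operator it is finite exactly when the symbol is *sectorial in the mean*: the averages of its argument over the invariant measures of the geodesic flow lie in an interval shorter than π. The upper bound holds on every closed manifold. It is attained on spheres and wherever nonperiodic geodesics are dense. For scalar operators in negative curvature, the ordinary spectral cutoff attains it.

## 1. Introduction

Let $A$ be an elliptic operator or system on a closed Riemannian manifold. The problem to be approximated is:

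$$\text{Find }\lambda\in\mathbb C\text{ and }u\ne0\text{ with }Au=\lambda u. \tag{1.1}$$

A spectral method compresses $A$ to the span $\mathcal S_h$ of the Laplace eigenfunctions of frequency up to about $1/h$.

Beattie [3] asked how the resulting eigenvectors compare with the best approximations from $\mathcal S_h$. He showed that the two agree asymptotically when $A$ is a suitably weak perturbation of the operator that supplies the trial functions. For a general sectorial $A$, the classical theory gives quasi-optimality in the energy norm with some constant [8]. We treat arbitrary principal parts, and find both the exact constant and the condition that replaces sectoriality.

Let $a$ be the principal symbol of $A-\lambda$. Let $\mathcal G$ consist of the symbols that are a constant plus a function having only negative frequencies along geodesics. Put

$$d=\inf_{g\in\mathcal G}\|I-a^*g\|_\infty,\qquad \kappa=(1-d^2)^{-1/2}\in[1,\infty]. \tag{1.2}$$

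After fixing notation in Section 2, we prove the following.

- If $\kappa<\infty$, the method converges with the correct multiplicities and without spurious eigenvalues. The eigenvector error is at most $\kappa+o(1)$ times the best approximation error, in every Sobolev norm (Section 3).
- The factor $\kappa$, finite or infinite, is attained after an arbitrarily small change in the lower order terms of $A$ (Section 4). This needs a mild hypothesis on the flow and a suitable choice of the last few trial functions.
- For scalar operators in negative curvature, every choice attains $\kappa$ (Section 5).
- For scalar operators, $\kappa<\infty$ exactly when $a$ is sectorial in the mean. For differential operators of positive order, $\kappa=1$ exactly when the principal part is a constant multiple of a power of the Laplacian. The latter is a converse to Beattie's result (Section 6).

An appendix constructs the wave packets used in the lower bounds. Manifolds with boundary are not treated.

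Exact stability criteria are known for finite sections of Toeplitz and band-dominated operators [5, 6, 15]. For unrestricted trial spaces, pollution is governed by the essential numerical range [4]. We know of no earlier criterion or sharp constant for Laplace eigenfunctions on a general manifold. The algebra $\mathcal G$ comes from the function theory of flows [1, 9, 10], and (1.2) is modelled on the Widom–Devinatz criterion for Toeplitz operators [5]. Decomposing or averaging symbols along geodesics is familiar from Szegő theorems on Zoll manifolds [11] and from damped waves [20].

## 2. The Setting

### 2.1 Operators and symbols

Let $M$ be a closed connected Riemannian manifold of dimension $n\ge2$. Fix a positive definite selfadjoint scalar classical pseudodifferential operator $D$ with principal symbol $|\xi|$, for example $(1-\Delta)^{1/2}$. Functions take values in $\mathbb C^r$, and inner products are conjugate linear on the left. The norm of $H^s$ is $\|u\|_s=\|D^su\|$. Write $\mathcal E(\Lambda)$ for the span of the eigenfunctions of $D$ with eigenvalues at most $\Lambda$.

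Let $\varphi_t$ be the geodesic flow on the unit cotangent bundle $X$. For a function $b$ on $X$, put $b_p(t)=b(\varphi_tp)$. Let $\mathfrak A$ be the norm closure on $L^2$ of the classical operators of order zero. We use two standard facts [18, 21].

1. The principal symbol extends to a $*$-homomorphism of $\mathfrak A$ onto $C(X;\mathbb C^{r\times r})$ whose kernel is the compact operators. Thus the essential norm of an operator is the supremum norm of its symbol.
2. (Egorov.) If $B\in\mathfrak A$ has symbol $b$, then $B(t)=e^{itD}Be^{-itD}$ is norm continuous in $\mathfrak A$ and has symbol $b\circ\varphi_t$. If $B$ is classical, so is $B(t)$, with bounds locally uniform in $t$.

Let $A$ be classical of integer order $m\ge0$, and let $a_z$ be the symbol of order $m$ of $A-z$, restricted to $X$. It depends on $z$ only when $m=0$. For every $s$, the operator $D^{s-m}(A-z)D^{-s}$ has symbol $a_z$.

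### 2.2 The constant

For a function $f$ of $t$, let $\operatorname{fr}f$ be the support of $\hat f(\tau)=\int f(t)e^{-i\tau t}dt$. Let $\mathcal G_0$ consist of those $g\in C(X;\mathbb C^{r\times r})$ for which all the sets $\operatorname{fr}g_p$ lie in one compact subset of $(-\infty,0)$. Put

$$\mathcal G=\mathbb C^{r\times r}+\mathcal G_0 .$$

This is an algebra. Define $d(a)$ and $\kappa(a)$ by (1.2). Always $d(a)\le1$. The condition $d(a)<1$ is open in $a$ and implies that $a$ is invertible.

**Lemma 2.1.** *Suppose that $b$ is continuous and that all the sets $\operatorname{fr}b_p$ lie in a compact set $K\subset(-\infty,\tau)$. Then some $G\in\mathfrak A$ with symbol $b$ maps $\mathcal E(\Lambda)$ into $\mathcal E(\Lambda+\tau)$ for every $\Lambda$.*

**Proof:** Let $B$ have symbol $b$ and let $k$ be a Schwartz function. The operator $B*k=\int k(t)B(-t)\,dt$ has symbol $b*k$, where $(b*k)_p=b_p*k$. If $\phi,\phi'$ are eigenfunctions of $D$ with eigenvalues $\Lambda,\Lambda'$, then

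$$\langle\phi',(B*k)\phi\rangle=\hat k(\Lambda'-\Lambda)\langle\phi',B\phi\rangle. \tag{2.1}$$

Take $G=B*k$, with $\hat k=1$ near $K$ and $\hat k=0$ beyond $\tau$. ∎

In particular, every $g=c+g_0\in\mathcal G$ is the symbol of an operator

$$G=c+G_0,\qquad G_0\,\mathcal E(\Lambda)\subset\mathcal E(\Lambda-\eta)\quad\text{for some }\eta>0\text{ and all }\Lambda. \tag{2.2}$$

### 2.3 The eigenvalue problem

Throughout, $\lambda$ is an isolated eigenvalue of finite algebraic multiplicity, and $a_\lambda$ is invertible. Let $E$ be its Riesz projection and $\mathcal U=\operatorname{Ran}E$. By ellipticity, $E$ is smoothing. Errors are measured by the containment gap

$$\delta_s(\mathcal U,\mathcal S)=\sup\{\operatorname{dist}_s(u,\mathcal S):u\in\mathcal U,\ \|u\|_s=1\}.$$

## 3. The Spectral Galerkin Method

### 3.1 Discretization

The same scalar trial space is used for each of the $r$ components. We call a family $\mathcal S_h$, $h\to0$, *admissible* if

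$$\mathcal E(1/h-\eta_h)\subset\mathcal S_h\subset\mathcal E(1/h+\eta_h),\qquad \eta_h\to0. \tag{3.1}$$

This includes the ordinary cutoff $\mathcal S_h=\mathcal E(1/h)$. It also includes the initial segments of any eigenbasis ordered by eigenvalue.

Let $\Pi_h$ be the $L^2$-orthogonal projection onto $\mathcal S_h$, and let $A_h=\Pi_hA|_{\mathcal S_h}$. On the spectral window in (3.1) we have $(hD)^s=I+o(1)$, so

$$\|D^s\Pi_hD^{-s}-\Pi_h\|\to0. \tag{3.2}$$

Hence $\Pi_h$ is asymptotically orthogonal in every $H^s$, and

$$\|(I-\Pi_h)u\|_s=(1+o(1))\operatorname{dist}_s(u,\mathcal S_h)$$

uniformly in $u$.

### 3.2 Basic estimates

Fix an admissible family and $s\in\mathbb R$.

**Lemma 3.1.** *Suppose that $\|e_h\|_s\le1$, that $e_h\rightharpoonup0$ in $H^s$, and that $\|\Pi_h(A-z)e_h\|_{s-m}\to0$. Then $\limsup\|\Pi_he_h\|_s\le d(a_z)$.*

**Proof:** Put $f_h=D^se_h$ and $B=D^{s-m}(A-z)D^{-s}$. By (3.2), $\Pi_hBf_h\to0$. Given $g\in\mathcal G$, take $G$ as in (2.2). For small $h$ it preserves $\mathcal S_h$, so $\Pi_hG^*=\Pi_hG^*\Pi_h$. Therefore

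$$\Pi_hf_h=\Pi_h(I-G^*B)f_h+o(1).$$

Since $f_h\rightharpoonup0$, the upper limit of the norm of the right side is at most the essential norm of $I-G^*B$. That norm is $\|I-a_z^*g\|_\infty$. ∎

**Theorem 3.2.**

1. *Let $K$ be a compact subset of the resolvent set on which $d(a_z)<1$. For small $h$,*
$$\|v\|_s\le C\|(A_h-z)v\|_{s-m}\qquad(v\in\mathcal S_h,\ z\in K).$$

2. *Suppose $d=d(a_\lambda)<1$. For a small circle $\Gamma$ about $\lambda$, the projections*
$$E_h=\frac1{2\pi i}\int_\Gamma(z-A_h)^{-1}\Pi_h\,dz$$
*converge to $E$ in norm from $H^{s-m}$ to $H^s$. Exactly $\dim\mathcal U$ eigenvalues of $A_h$, counted with multiplicity, tend to $\lambda$.*

3. *Suppose in addition that $m>0$ or that $\lambda$ is nondefective. Then $\mathcal U_h=\operatorname{Ran}E_h$ satisfies*
$$\delta_s(\mathcal U,\mathcal U_h)\le(\kappa+o(1))\,\delta_s(\mathcal U,\mathcal S_h), \tag{3.3}$$
*and, for $u\in\mathcal U$ with $\|u\|_s=1$,*
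$$\|E_hu-\Pi_hu\|_s\le(d\kappa+o(1))\,\delta_s(\mathcal U,\mathcal S_h). \tag{3.4}$$

**Proof:** *Part 1.* Otherwise there are $z_h\to z\in K$ and unit vectors $v_h\in\mathcal S_h$ with $\|(A_h-z_h)v_h\|_{s-m}\to0$ along a sequence. Testing against eigenfunctions of $D$ shows that every weak limit of $v_h$ lies in $\operatorname{Ker}(A-z)=\{0\}$. Lemma 3.1 then gives $1\le d(a_z)$, a contradiction.

*Part 2.* Choose $\Gamma$ so that its closed disc contains no other spectrum and $d(a_z)<1$ there. Choose $t$ so that $A'=A+tE$ has no spectrum in that disc. Put $R_h(z)=(z-A_h)^{-1}\Pi_h$, and define $R_h'(z)$ in the same way from $A'$.

By Part 1, both are uniformly bounded from $H^{s-m}$ to $H^s$ on $\Gamma$, and $R'_h$ is holomorphic inside $\Gamma$. If $v$ is an eigenfunction of $D$, then $R_h(z)(z-A)v=v$ for small $h$. Hence $R_h(z)\to(z-A)^{-1}$ strongly. The same argument gives strong convergence of the adjoints of $R'_h(z)$. Now

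$$R_h-R_h'=-tR_hER_h'.$$

The right side converges in norm because $E$ has finite rank. Integrating over $\Gamma$ gives $E_h\to E$. The ranks therefore agree for small $h$, and $\Gamma$ may be taken arbitrarily small.

*Part 3.* Put $e_h(u)=u-E_hu$ for $u\in\mathcal U$, and let $\epsilon_h$ be the norm of this map in $H^s$. We may suppose $\epsilon_h>0$. Since $A_hE_h=E_hA\Pi_h$,

$$\Pi_hAe_h(u)=\Pi_he_h(Au)+E_hA(I-\Pi_h)e_h(u). \tag{3.5}$$

By Part 2, and because $EA$ is smoothing, $E_hA(I-\Pi_h)\to0$ in norm on $H^s$. So the last term is $o(\epsilon_h)$.

Let $e$ be a weak limit point of the maps $e_h/\epsilon_h$. By (3.5), $Ae(u)=e(Au)$. Thus a power of $A-\lambda$ annihilates $e(u)$, and $e(u)\in\mathcal U$. On the other hand, $E_he_h=0$ gives $Ee=0$. Hence $e=0$.

Next, (3.5) gives

$$\Pi_h(A-\lambda)e_h(u)=\Pi_he_h((A-\lambda)u)+o(\epsilon_h).$$

The first term on the right vanishes if $\lambda$ is nondefective. If $m>0$, it is $o(\epsilon_h)$ in $H^{s-m}$ by compact embedding. Lemma 3.1 now gives

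$$\|\Pi_he_h(u)\|_s\le(d+o(1))\epsilon_h$$

uniformly for unit $u\in\mathcal U$. Since $(I-\Pi_h)e_h(u)=(I-\Pi_h)u$, asymptotic orthogonality yields

$$\epsilon_h^2\le(d^2+o(1))\epsilon_h^2+(1+o(1))\,\delta_s(\mathcal U,\mathcal S_h)^2 .$$

Both estimates follow. ∎

Parts 1 and 2 follow the pattern of weak T-coercivity (Halla [12]), with $G$ as the test operator. We show next that the test operators supplied by $\mathcal G$ lose nothing.

## 4. Sharpness of the Constant

### 4.1 Basic results

The lower bounds use one of two hypotheses.

**(H1)** The nonperiodic points of $\varphi_t$ are dense in $X$.

**(H2)** Every orbit has least period $2\pi$, and $D$ has integer eigenvalues.

The first holds for flat tori, in negative curvature, and for generic metrics. The second holds on the round sphere, with $D=\ell+1$ on harmonics of degree $\ell$. Under (H1), put $\mathbb T=\mathbb R$. Under (H2), put $\mathbb T=\mathbb R/2\pi\mathbb Z$ and let $1/h$ run through the integers. In that case, for small $h$, admissible spaces are just initial segments of eigenbases.

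Let $B\in\mathfrak A$ have invertible symbol $a$. Call an admissible family *extremal* for $a$ if there are unit vectors $y_h\rightharpoonup0$ in $L^2$ with

$$\Pi_hBy_h\to0,\qquad\liminf\|\Pi_hy_h\|\ge d(a). \tag{4.1}$$

This property depends only on $a$, not on $B$.

**Theorem 4.1.**

1. *Under (H1) or (H2), every invertible symbol has an extremal family.*

2. *Let $\lambda$ be simple, with eigenfunction $u_0$, and suppose $d(a_\lambda)>0$. Fix $s$ and a family extremal for $a_\lambda$. There is a rank one operator $K$, with kernel arbitrarily small in $C^\infty$, such that $\lambda$ is a simple eigenvalue of $A+K$ and its eigenfunction $u$ satisfies*
$$\liminf\frac{\|u-u_h\|_s}{\operatorname{dist}_s(u,\mathcal S_h)}\ge\kappa(a_\lambda) \tag{4.2}$$
*along some sequence $h\to0$. Here $u_h$ is any Galerkin eigenvector of $A+K$, with any normalization. If $m>0$ and $u_0$ has no zeros, $K$ may instead be an arbitrarily small smooth potential.*

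So (3.3) cannot be improved, and quasi-optimality fails when $d=1$. The proof is given in Sections 4.3 and 4.4.

### 4.2 A dual problem on geodesics

Write $|\cdot|_1$ for the trace norm and $a^{-*}=(a^*)^{-1}$. The $L^2$ norms of matrix functions are formed with the Hilbert–Schmidt norm. In this subsection $a$ is invertible. We take $\varepsilon>0$ when $\mathbb T=\mathbb R$, and $\varepsilon=0$ on the circle.

**Lemma 4.2.** *Let $F\in L^1(\mathbb T;\mathbb C^{r\times r})$ with $\operatorname{fr}F\subset(-\infty,\varepsilon]$, and let $p\in X$. Then $F=x(a_py)^*$ for matrix functions satisfying*

$$\|x\|_2^2=\|y\|_2^2=\int|Fa_p^{-*}|_1\,dt,\qquad\operatorname{fr}x\subset(-\infty,\varepsilon],\qquad\operatorname{fr}(a_py)\subset[0,\infty).$$

**Proof:** By spectral factorization [22], $a_pa_p^*=kk^*$, where $k$ and $k^{-1}$ are bounded and have nonnegative frequencies. Thus $a_p=kU$ with $U$ unitary.

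Sarason's theorem [17] factors any matrix function of Hardy class $H^1$ into two $H^2$ factors whose squared norms both equal its $L^1$ trace norm. Apply it to write $e^{-i\varepsilon t}Fk^{-*}=F_1F_2$, where both factors have nonpositive frequencies. Take $x=e^{i\varepsilon t}F_1$ and $y=U^*F_2^*$. ∎

**Lemma 4.3.** *If $d=d(a)>0$, there are finitely many points $p_j\in X$ and functions $x_j,y_j\in L^2(\mathbb T;\mathbb C^r)$ such that, with $z_j=a_{p_j}y_j$,*

$$\sum\|x_j\|^2=\sum\|y_j\|^2=1,\qquad\sum\langle y_j,x_j\rangle=d,\qquad\sum\int x_jz_j^*\,dt=0,$$

$$\operatorname{fr}x_j\subset(-\infty,\varepsilon],\qquad\operatorname{fr}z_j\subset[0,\infty).$$

**Proof:** The Hahn–Banach theorem gives a matrix measure $\nu$ on $X$, of total trace norm one, with

$$\int\operatorname{tr}d\nu=d,\qquad\int\operatorname{tr}(a^*g\,d\nu)=0\quad(g\in\mathcal G).$$

The measure $\sigma=\nu a^*$ annihilates $\mathcal G$. In particular, $\sigma(X)=0$.

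Choose a Schwartz function $W\ge0$ on $\mathbb T$ with $\int W=1$ and $\operatorname{fr}W\subset[-\varepsilon,\varepsilon]$. Let $\tilde\sigma$ be the image of $\sigma\otimes W\,dt$ under the homeomorphism $(p,t)\mapsto(\varphi_{-t}p,t)$. For continuous $b$ and any frequency $\tau>\varepsilon$, the function $b*(e^{-i\tau\cdot}W)$ belongs to $\mathcal G_0$. Hence

$$\int\operatorname{tr}\big(b(p)e^{-i\tau t}\,d\tilde\sigma(p,t)\big)=0 .$$

Disintegrate $\tilde\sigma$ over $p$. Using countably many $\tau$ and continuity, we see that almost every fibre measure has frequencies in $(-\infty,\varepsilon]$. By the F. and M. Riesz theorem it is absolutely continuous. So

$$d\tilde\sigma=F_p(t)\,dt\,d\mu(p).$$

Reversing the change of variables gives $\iint|F_pa_p^{-*}|_1\,dt\,d\mu=1$. We may therefore normalize so that $\mu$ is a probability measure and $\int|F_pa_p^{-*}|_1dt=1$ almost everywhere.

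The same change of variables shows that the vector

$$\Big(\int\operatorname{tr}(F_pa_p^{-*})\,dt,\ \int F_p\,dt\Big)$$

has $\mu$-mean $(d,0)$. In finite dimensions, a mean is a finite convex combination of values. Absorb the coefficients of this combination into the corresponding $F_p$, apply Lemma 4.2, and list the columns of the factors. ∎

### 4.3 Extremal trial spaces

**Proof of Theorem 4.1, Part 1:** If $d=0$, take $y_h$ proportional to $B^{-1}w_h$ with $w_h\perp\mathcal S_h$. Suppose then that $d>0$.

Fix $\eta>0$, and let $\Pi^\pm$ project onto $\mathcal E(1/h\pm\eta)$. Apply Lemma 4.3 with $\varepsilon<\eta$. Let $J_h$ be the maps of Lemma A.1 in the appendix, acting on each component, and put

$$x_h=J_h(x_j)_j,\qquad y_h=J_h(y_j)_j,\qquad z_h=By_h .$$

Then $\|x_h\|,\|y_h\|\to1$, $y_h\rightharpoonup0$ and $\langle y_h,x_h\rangle\to d$. Moreover,

$$(I-\Pi^+)x_h\to0,\qquad\Pi^-z_h\to0,$$

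and every component of $x_h$ is asymptotically orthogonal to every component of $z_h$.

Let $\mathsf X_h,\mathsf Z_h:\mathbb C^r\to L^2(M)$ have as columns the components of $(\Pi^+-\Pi^-)x_h$ and $(\Pi^+-\Pi^-)z_h$. The preceding facts give $\beta_h=\|\mathsf X_h^*\mathsf Z_h\|\to0$.

Let $\mathcal V_h$ be spanned by the left singular vectors of $\mathsf X_h$ with singular value greater than $\beta_h^{1/2}$. The columns of $\mathsf X_h$ are within $\beta_h^{1/2}$ of $\mathcal V_h$. The columns of $\mathsf Z_h$ have projections onto $\mathcal V_h$ of norm at most $\beta_h^{1/2}$.

Use $\mathcal E(1/h-\eta)\oplus\mathcal V_h$ as the scalar trial space. Then $\Pi_hz_h\to0$ and $(I-\Pi_h)x_h\to0$, which gives (4.1). Finally, let $\eta\to0$ sufficiently slowly as $h\to0$. ∎

### 4.4 Extremal eigenvectors

**Proof of Theorem 4.1, Part 2:** Put $d=d(a_\lambda)$ and $B=D^{s-m}(A-\lambda+E)D^{-s}$. This operator is invertible.

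*Test vectors.* By (4.1), $y_h$ is asymptotically orthogonal to $B^*\mathcal S_h$. So the unit vector $\Pi_hy_h/\|\Pi_hy_h\|$ has distance at least $d-o(1)$ from $B^*\mathcal S_h$. The gap between subspaces of equal finite dimension is symmetric. Hence there are bounded $w_h\in\mathcal S_h$ such that $v_h=B^*w_h$ satisfies

$$\|v_h\|\le1+o(1),\qquad\|(I-\Pi_h)v_h\|\ge d-o(1). \tag{4.3}$$

Pass to a sequence with $w_h\rightharpoonup w$, and replace $w_h$ by $w_h-\Pi_hw$. This preserves (4.3), so we may assume $w_h\rightharpoonup0$.

The symbol of $B^*$ is a uniform limit of symbols with bounded frequencies. By Lemma 2.1, the distance from $v_h$ to $\mathcal E(2/h)$ therefore tends to zero. Choose unit vectors $\chi_h\in\mathcal E(2/h)\ominus\mathcal S_h$ with

$$\chi_h=\frac{(I-\Pi_h)v_h}{\|(I-\Pi_h)v_h\|}+o(1).$$

*The perturbation.* The numbers $c_h=e^{-1/h}+\|(I-\Pi_h)u_0\|_s^{1/2}$ decay faster than every power of $h$. Take a subsequence with $h_{j+1}<h_j/4$ and $c_{h_{j+1}}<c_{h_j}/j$, and set

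$$u=u_0+\sum_{j\ge j_0}c_{h_j}D^{-s}\chi_{h_j}.$$

Then $u-u_0$ is as small as we wish in $C^\infty$ when $j_0$ is large. For $h=h_j$, the earlier terms of the series lie in $\mathcal S_h$ and the later ones sum to $o(c_h)$. Thus

$$D^s(I-\Pi_h)u=c_h(\chi_h+o(1)). \tag{4.4}$$

Put $Kv=-\|u\|^{-2}\langle u,v\rangle(A-\lambda)u$. If $m>0$ and $u_0$ has no zeros, we may use instead the potential $-|u|^{-2}((A-\lambda)u)u^*$. In either case $K$ is small and $(A+K)u=\lambda u$. So $\lambda$ remains simple and isolated.

*The error.* Let $(\lambda_h,u_h)$ be Galerkin eigenpairs of $A+K$. Consider any subsequence on which the ratio in (4.2) is bounded. On it, $f_h=D^s(u-u_h)/c_h$ is bounded and $u_h\to u$. The identity

$$\Pi_h(A+K-\lambda)(u-u_h)=(\lambda-\lambda_h)u_h$$

shows first that $\lambda-\lambda_h=O(c_h)$. It then shows that $\Pi_hBf_h$ is precompact, since $B$ differs from $D^{s-m}(A+K-\lambda)D^{-s}$ by a compact operator. Therefore

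$$\langle v_h,f_h\rangle=\langle w_h,\Pi_hBf_h\rangle\to0 .$$

By (3.2) and (4.4), $(I-\Pi_h)f_h=\chi_h+o(1)$. Together with (4.3), this gives

$$d\le\sqrt{1-d^2}\,\|\Pi_hf_h\|+o(1).$$

If $d=1$, this is impossible, so the ratio tends to infinity. If $d<1$, then

$$\liminf\|f_h\|^2\ge1+\frac{d^2}{1-d^2}=\kappa^2.$$

Since $\operatorname{dist}_s(u,\mathcal S_h)=(1+o(1))c_h$, this proves (4.2). ∎

## 5. Negative Curvature: The Ordinary Cutoff

The construction of Section 4.3 couples different geodesics through the last few trial functions. In negative curvature the flow supplies this coupling itself.

**Theorem 5.1.** *Suppose that $M$ has negative sectional curvature and $r=1$. Then every admissible family is extremal for every invertible symbol. In particular, $\kappa$ is the exact constant for $\mathcal S_h=\mathcal E(1/h)$, along any prescribed sequence of cutoffs.*

**Proof:** Let $H^1_-$ be the space of integrable functions on $\mathbb R$ with nonpositive frequencies. Its elements have integral zero. We may assume $d>0$. Fix $0<d'<d$ and put

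$$\Phi_p(F)=\int\big(\operatorname{Re}(F/\bar a_p)-d'|F/a_p|\big)\,dt .$$

This functional is Lipschitz on $L^1$, with constant $C_0=2\|1/a\|_\infty$.

It suffices to find one point $p$ and one $F\in H^1_-$ with $\Phi_p(F)>0$. Indeed, the proof of Lemma 4.2 with $\varepsilon=0$ then gives unit vectors $x,y$ with

$$\operatorname{Re}\langle y,x\rangle>d',\qquad\operatorname{fr}x\subset(-\infty,0],\qquad\operatorname{fr}(a_py)\subset[0,\infty).$$

The spectral measures of $x$ and $a_py$ have no atom at zero. So Lemma A.1 gives $(I-\Pi_h)J_hx\to0$ and $\Pi_hBJ_hy\to0$ for *every* admissible family. Letting $d'\to d$ slowly gives (4.1).

Fix a small $\theta\in(0,\frac12)$. Below, $C$ denotes constants depending only on $a$. The flow is mixing and Anosov, so it has the specification property [7], [13, §18.3]. We use it in this form: there is $T>0$ such that, for any $P>0$ and any points $(q_i)_{i\in\mathbb Z}$, some $p$ satisfies

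$$\big|1/a_p(t+i(P+T))-1/a_{q_i}(t)\big|\le\theta\qquad(0\le t\le P,\ i\in\mathbb Z). \tag{5.1}$$

*Step 1: cutting into blocks.* For $Y\in L^1$ supported in $[0,P]$, define

$$\operatorname{def}(Y)=\operatorname{dist}_{L^1}\Big(Y-\frac{\mathbf 1_{[0,P]}}P\int Y,\ H^1_-\Big).$$

For $F\in L^1(\mathbb R)$, put

$$F^{(s)}=F(s+\cdot)\mathbf 1_{[0,P]},\qquad N_P(F)=\frac1P\int\operatorname{def}(F^{(s)})\,ds.$$

Then $N_P$ is a seminorm, and

$$N_P(F)\le\|F\|_1\cdot\begin{cases}2&\text{always},\\ P\eta&\text{if }\operatorname{fr}F\subset[-\eta,\eta],\\ C/(P\eta)&\text{if }\operatorname{fr}F\subset(-\infty,-\eta].\end{cases} \tag{5.2}$$

The second bound follows from the inequalities of Poincaré and Bernstein. For the third, mollify $\mathbf 1_{[0,P]}$ to a function $w$ with $\operatorname{fr}w\subset[-\eta,\eta]$ and $\|w-\mathbf 1_{[0,P]}\|_1\le C/\eta$. Then $wF(s+\cdot)\in H^1_-$, so

$$\operatorname{def}(F^{(s)})\le2\|(w-\mathbf 1_{[0,P]})F(s+\cdot)\|_1 .$$

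Integrating in $s$ gives the bound.

Let $P_i=T\theta^{-2i}$ for $1\le i\le\lceil\theta^{-2}\rceil$. Apply Lemma 4.3 with $\varepsilon=\theta/\max P_i$, and put $F_j=x_j\bar z_j$. Then

$$\sum\Phi_{p_j}(F_j)\ge d-d',\qquad\sum\int F_j=0,\qquad\sum\|F_j\|_1\le C. \tag{5.3}$$

The bands $\theta/P_i<|\tau|\le1/(\theta P_i)$ are disjoint. So for one value $P=P_i$, the parts of all the $x_j,z_j$ in that band have total squared norm at most $C\theta^2$.

Split each $x_j$ and $z_j$ into low, middle and high parts, according as $|\tau|$ is below, in or above this band. The resulting products in $F_j$ are of three kinds.

- Those with a middle factor have total $L^1$ norm at most $C\theta$.
- Those with two low factors have frequencies in $[-2\theta/P,2\theta/P]$.
- The others have frequencies at most $-1/(2\theta P)$.

By (5.2),

$$\sum N_P(F_j)\le C\theta. \tag{5.4}$$

*Step 2: three blocks suffice.* Define the positively homogeneous functional

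$$\Psi_q(Y)=\Phi_q(Y)-C_0\operatorname{def}(Y)-2(1+C_0)\theta\|Y\|_1 .$$

Integrate $(\Psi_q(Y),\int Y)\in\mathbb R\times\mathbb C$ over the blocks $(q,Y)=(\varphi_sp_j,F_j^{(s)})$ with respect to $ds/P$, and sum over $j$. By (5.3) and (5.4), the result is $(\gamma,0)$ with $\gamma\ge d-d'-C\theta$. Take $\theta$ so small that $\gamma>0$.

Carathéodory's theorem for cones in $\mathbb R^3$ gives three points $q^1,q^2,q^3$ and three functions $Y_j$ supported in $[0,P]$, with integrals $\zeta_j$, such that

$$\sum_{j=1}^3\Psi_{q^j}(Y_j)>0,\qquad\zeta_1+\zeta_2+\zeta_3=0 .$$

After adding small multiples of $\mathbf 1_{[0,P]}$ with sum zero, we may assume that no two $\zeta_j$ are linearly dependent over $\mathbb R$.

*Step 3: assembling the blocks on one geodesic.* The rays $\mathbb R_+\zeta_j$ divide the plane into sectors of angles $\alpha_1,\alpha_2,\alpha_3<\pi$. Consider

$$\Theta(t)=c\prod_{j=1}^3(t-j)^{-\alpha_j/\pi},$$

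with branches holomorphic in the lower half-plane. Its singularities are integrable and it decays like $t^{-2}$, so $\Theta\in H^1_-$. Its argument on $\mathbb R$ is piecewise constant. For a suitable $c$ and a suitable numbering of the angles, its values lie on the three rays.

Since $\int\Theta=0$, the integrals of $\Theta$ over the preimages of the rays are a common positive multiple of $\zeta_1,\zeta_2,\zeta_3$. Scale $c$ so that this multiple is one.

Let $\Theta_L(t)=L^{-1}\Theta(t/L)$, where $L$ is a large integer multiple of $P+T$. On the cell $[i(P+T),(i+1)(P+T)]$, this function lies on a single ray and has integral $\rho_i\zeta_{j(i)}$. Here $\rho_i\ge0$, and $\sum_{j(i)=j}\rho_i=1$ for each $j$. Put

$$\tilde F(t)=\sum_i\rho_iY_{j(i)}\big(t-i(P+T)\big).$$

As $L\to\infty$, $\Theta_L$ differs from its cell averages by $o(1)$ in $L^1$. Since $T/P\le\theta$,

$$\operatorname{dist}_{L^1}(\tilde F,H^1_-)\le\sum_j\big(\operatorname{def}(Y_j)+2\theta\|Y_j\|_1\big)+o(1).$$

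Choose $p$ by (5.1) with $q_i=q^{j(i)}$. Then

$$\Phi_p(\tilde F)\ge\sum_j\big(\Phi_{q^j}(Y_j)-2\theta\|Y_j\|_1\big).$$

Hence some $F\in H^1_-$ satisfies $\Phi_p(F)\ge\sum_j\Psi_{q^j}(Y_j)-o(1)$. This is positive for large $L$. ∎

## 6. Interpretation and Applications

### 6.1 Sectoriality in the mean

Let $a$ be a nonvanishing scalar symbol. If it has a continuous argument on $X$, put

$$\omega(a)=\max_\mu\int\arg a\,d\mu-\min_\mu\int\arg a\,d\mu,$$

where $\mu$ runs over the invariant probability measures of the flow. Otherwise put $\omega(a)=\infty$. Sectoriality restricts the pointwise oscillation of $\arg a$, which may be much larger than $\omega(a)$.

**Theorem 6.1.** *Let $r=1$ and $a=a_z$, where $A-z$ is elliptic of index zero; this includes $z=\lambda$. Then*

$$\kappa(a)<\infty\quad\Longleftrightarrow\quad\omega(a)<\pi .$$

*When these hold, $\kappa(a)\ge1/\cos(\omega(a)/2)$.*

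**Proof:** We first note that a real measure annihilates $\operatorname{Im}\mathcal G_0$ exactly when it is invariant. An invariant measure does so because each $g\in\mathcal G_0$ equals $g*k$ for some $k$ with $\int k=0$. Conversely, let $\mu$ annihilate $\operatorname{Im}\mathcal G_0$, and hence $\mathcal G_0$. For real $b$, the bounded real function $t\mapsto\int b\circ\varphi_t\,d\mu$ has no negative frequencies. It therefore has no positive ones and is constant.

Suppose $\omega<\pi$. The Jordan parts of an invariant measure are invariant, so duality gives

$$\operatorname{dist}(\arg a,\ \mathbb R+\operatorname{Im}\mathcal G_0)=\omega/2 .$$

Thus some $k\in\mathcal G$ satisfies $\operatorname{Re}(\bar ae^k)>0$ on $X$. For small $t>0$ we have $\|1-t\bar ae^k\|_\infty<1$. Since $e^k$ is a uniform limit of elements of $\mathcal G$, this shows $d<1$.

Conversely, let $g=c+g_0\in\mathcal G$ satisfy $\rho=\|1-\bar ag\|_\infty<1$, and take $G$ as in (2.2). The symbol $\bar ga$ is homotopic to $1$, so $G$ is Fredholm of index zero. If $c=0$, then

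$$\dim\operatorname{Ker}G\ge\dim\mathcal E(\Lambda)-\dim\mathcal E(\Lambda-\eta)$$

for every $\Lambda$. The right side is unbounded by Weyl's law, because $n\ge2$. Hence $c\ne0$.

It follows that $G$ maps every $\mathcal E(\Lambda)$ onto itself. Its range is dense and closed, so $G$ is invertible, and $G^{-1}$ also preserves every $\mathcal E(\Lambda)$. By (2.1), $1/g_p$ has no positive frequencies. Consequently the holomorphic extension of $g_p$ has no zeros in the lower half-plane.

The function $(p,y)\mapsto g_p(-iy)$ is therefore continuous and nonvanishing on $X\times[0,\infty]$, and equals $c$ at $y=\infty$. So it has a continuous logarithm. By the Cauchy–Riemann equations, the $y$-derivative of this logarithm is $-i$ times its derivative along the flow. That derivative integrates to zero against any invariant $\mu$. Hence

$$\int\arg g\,d\mu=\arg c\quad\text{for every invariant probability measure }\mu .$$

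Finally, $\arg a=\arg g-\arg(\bar ag)$ and $|\arg(\bar ag)|\le\arcsin\rho$. Letting $\rho\to d$ gives $\omega\le2\arcsin d$. ∎

### 6.2 When is the Galerkin eigenvector the projection?

By (3.4) and Theorem 4.1, under (H1) or (H2), the relation

$$\|E_hu-\Pi_hu\|_s=o\big(\delta_s(\mathcal U,\mathcal S_h)\big)$$

holds at simple eigenvalues, for all admissible families and all smoothing perturbations, exactly when $d=0$.

**Corollary 6.2.** *For an elliptic differential operator or system of order $m>0$, we have $d=0$ if and only if its principal part is a constant matrix times $\Delta^{m/2}$.*

**Proof:** If $a$ is constant, take $g=a^{-*}$. Conversely, if $d=0$, then $a^{-*}$ is a uniform limit of elements $g_j\in\mathcal G$. So it has no positive frequencies along any orbit. Reversing the direction of a geodesic multiplies $a$ by $(-1)^m$, so it has no negative frequencies either. Thus $a^{-*}$ is invariant.

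The time averages of $g_j$ converge uniformly to a constant matrix $c_j$. Averaging gives $\|a^{-*}-c_j\|_\infty\le\|a^{-*}-g_j\|_\infty\to0$. Hence $a$ is constant on $X$, and $m$ is even. ∎

The asymptotic optimality known for selfadjoint problems [2, 8, 14] is consistent with this. It refers to the energy norm of $A$ itself.

### 6.3 Spurious eigenvalues

Beyond the threshold $\pi$, eigenvalues can fail as well, with no perturbation of $A$.

**Theorem 6.3.** *Assume (H1) or (H2). Let $r=1$, let $z$ lie in the resolvent set, and suppose $a_z=e^f$ with $f$ continuous. Suppose that $0$ is interior to the convex hull of the numbers*

$$\exp\Big(\frac1{|\gamma|}\int_\gamma f\,dt\Big),\qquad\gamma\text{ a closed geodesic}. \tag{6.1}$$

*Then, for some admissible family, $z$ is an eigenvalue of $A_h$ for all small $h$.*

**Proof:** Write $a=a_z$ and $B=D^{-m/2}(A-z)D^{-m/2}$. Fix $\eta>0$, and let $\Pi^\pm$ project onto $\mathcal E^\pm=\mathcal E(1/h\pm\eta)$. We first show that, for small $h$,

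$$\|w\|\le C_\eta\|\Pi^+B^*w\|\qquad(w\in\mathcal E^-). \tag{6.2}$$

Let $b$ be the average of $\operatorname{Im}f\circ\varphi_t$ over a long time interval. Its derivative along the flow is small. So convolution gives a symbol $g_1$, with frequencies in $[-\eta,\eta]$, such that $|g_1-e^{-ib}|<\frac12$.

Every invariant measure annihilates $\operatorname{Im}f-b$. By the duality in the proof of Theorem 6.1, some $k\in\mathcal G_0$ satisfies $|\operatorname{Im}f-b+\operatorname{Im}k|<\pi/4$. Multiplying $g_1$ by a Taylor polynomial of $e^k$ of high degree gives a symbol $g$ with $\operatorname{Re}(ag)>0$. By Lemma 2.1, it is the symbol of an operator $G$ mapping $\mathcal E^-$ into $\mathcal E^+$.

If (6.2) failed, there would be unit vectors $w_h\in\mathcal E^-$ with $\Pi^+B^*w_h\to0$. They tend weakly to zero because $B^*$ is injective. Then $\operatorname{Re}\langle w_h,BGw_h\rangle$ has a positive lower limit. But it equals $\operatorname{Re}\langle\Pi^+B^*w_h,Gw_h\rangle$, which tends to zero. This proves (6.2).

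Thus $\Pi^-B:\mathcal E^+\to\mathcal E^-$ has uniformly bounded right inverses. Denote its kernel by $\mathcal N_h$.

On a closed geodesic $\gamma$, split $f=f_-+f_0+f_+$ into its negative frequencies, its mean, and its positive frequencies. Take a unit Schwartz function $w$ on $\mathbb T$ whose frequencies have modulus less than $\min(\eta,\pi/|\gamma|)$, and put $v=we^{-f_-}$. Then $\operatorname{fr}v\subset(-\infty,\eta)$ and $\operatorname{fr}(av)\subset(-\eta,\infty)$. Also,

$$\langle v,av\rangle=e^{f_0}\int|w|^2\exp(f_+-\overline{f_-})\,dt=e^{f_0}.$$

By Lemma A.1 and (6.2), $J_hv$ is within $o(1)$ of a vector $v_h\in\mathcal N_h$. For this vector, $\langle v_h,Bv_h\rangle\to e^{f_0}$.

Apply this to finitely many geodesics whose values (6.1) surround $0$. By convexity of the numerical range, for small $h$ some nonzero $v\in\mathcal N_h$ has $\langle v,Bv\rangle=0$. Put $u=D^{-m/2}v$ and $\mathcal S_h=\mathcal E^-+\mathbb Cu$. Then $(A-z)u\perp\mathcal S_h$. Finally, let $\eta\to0$ slowly. ∎

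On the round sphere, the means of $\arg a$ over great circles fill an interval of length $\omega$. In negative curvature, the means over closed geodesics are dense in such an interval, because periodic measures are dense among invariant ones [19]. In both cases the hypothesis on (6.1) holds whenever $\pi<\omega<\infty$.

### 6.4 Elliptic equations with a complex coefficient

Let $A=-c(x)\Delta+q(x)$, with $c$ and $q$ smooth and complex and $c$ nowhere zero. Then $a=c$.

Choose a smooth $u_0>0$ with $\int u_0^2/c\neq0$. For $q=c\,\Delta u_0/u_0$, the kernels of $A$ and $A^*$ are spanned by $u_0$ and $u_0/\bar c$. So zero is a simple isolated eigenvalue, and Theorem 4.1 applies with a potential as the perturbation. Theorems 3.2, 4.1, 5.1 and 6.1 now give the following.

**Corollary 6.4.** *Let $M$ be negatively curved, and fix $s\in\mathbb R$. The ordinary spectral method for $-c\Delta+q$ has quasi-optimal eigenvectors in $H^s$, at all isolated eigenvalues and for every smooth $q$, if and only if $c$ has a continuous argument whose means over closed geodesics lie in an interval of length less than $\pi$.*

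Two further examples show how this condition differs from sectoriality.

On the round sphere, let $c=e^{iv}$ with $v$ real and odd. Then $\omega=0$. The method is quasi-optimal and free of spurious eigenvalues however large $v$ is.

On the flat torus $\mathbb R^2/(2\pi\mathbb Z)^2$, let $c=\exp\big(i\beta(\cos x_1+\cos x_2)\big)$ with $\beta>0$. Along any geodesic at least one of the cosines has mean zero, and $\omega=2\beta$. The symbol is sectorial only for $\beta<\pi/4$, yet every admissible method is quasi-optimal for $\beta<\pi/2$. At $\beta=\pi/2$ the constant is infinite. For $\beta>\pi/2$, each point of the resolvent set is a spurious eigenvalue of some admissible family.

## Appendix: Wave Packets along Geodesics

The following lemma transfers functions on geodesics to functions on $M$. The local calculation is of the kind made by Paul and Uribe [16].

**Lemma A.1.** *Assume (H1) or (H2), and let $p_1,\dots,p_N\in X$. There are uniformly bounded linear maps $J_h:L^2(\mathbb T)^N\to L^2(M)$ such that, as $h\to0$:*

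*(a) $\langle J_hf,J_hg\rangle\to\langle f,g\rangle$.*

*(b) $BJ_hf-J_h\big((b_{p_j}f_j)_j\big)\to0$ for every scalar $B\in\mathfrak A$ with symbol $b$.*

*(c) The spectral measure of $D-1/h$ in the vector $J_hf$ converges weakly to that of $-i\,d/dt$ in $f$. In particular, $J_hf\rightharpoonup0$.*

**Proof:** Suppose first that the $p_j$ lie on distinct orbits, nonperiodic in case (H1). Suppose also that $f,g\in C_c^\infty$ and that $B$ is classical. Write $L=D-1/h$.

Take volume-preserving coordinates in which $p_j=(0,\xi_0)$, and a cutoff $\chi$ equal to one near $0$. For a Schwartz function $F$ on $\mathbb R^n$, put

$$[F](x)=h^{-n/4}\chi(x)F(x/\sqrt h)\,e^{i\xi_0\cdot x/h}.$$

Let $Q$ be classical of order $\mu$, with principal symbol $q$. Taylor expansion of its symbol gives, in $L^2$,

$$h^\mu Q[F]=q(p_j)[F]+\sqrt h\,[\ell_qF]+O(h),\qquad\ell_q=\partial_xq(p_j)\cdot y-i\,\partial_\xi q(p_j)\cdot\partial_y . \tag{A.1}$$

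This is uniform over bounded sets of $F$ and $Q$. Let $\psi_j=[F_0]$, where $F_0$ is the unit Gaussian, and put $C_{ij}(t)=\langle\psi_i,e^{-itL}\psi_j\rangle$.

For $Q=D$, (A.1) reads $\sqrt h\,L[F]=[\ell F]+O(\sqrt h)$. Here $\ell$ is a nonzero real combination of positions and momenta. Duhamel's formula gives

$$C_{jj}(\sqrt h\,\tau)\to\langle F_0,e^{-i\tau\ell}F_0\rangle=e^{-\beta_j\tau^2},\qquad\beta_j>0. \tag{A.2}$$

Next let $Q$ be selfadjoint of order zero. The symbol of $(Q(t)-q(\varphi_tp_j))^2$ vanishes to second order at $p_j$. By (A.1),

$$\|(Q-q(\varphi_tp_j))^2e^{-itL}\psi_j\|=O(h).$$

Likewise $\|(Q-q(p_i))^2\psi_i\|=O(h)$. Splitting the spectrum of $Q$ halfway between these two values gives, locally uniformly in $t$,

$$|C_{ij}(t)|\le\frac{Ch}{|q(p_i)-q(\varphi_tp_j)|^2}.$$

Choosing $q(\varphi_tp_j)=t$ for small $t$ gives $|C_{jj}(t)|\le Ch/t^2$ near $t=0$. Unless $i=j$ and $t=0$, the points $p_i$ and $\varphi_tp_j$ are distinct, so $C_{ij}=O(h)$ locally there. With (A.2) and dominated convergence, we obtain

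$$h^{-1/2}\int C_{ij}(t)k(t)\,dt\to\delta_{ij}c_jk(0),\qquad c_j=\sqrt{\pi/\beta_j}, \tag{A.3}$$

for every continuous compactly supported $k$.

Define

$$J_hf=\sum_jc_j^{-1/2}h^{-1/4}\int f_j(t)\,e^{-itL}\psi_j\,dt .$$

Then (A.3) gives (a). By Egorov's theorem and (A.1),

$$(B-b(\varphi_tp_j))e^{-itL}\psi_j=O(\sqrt h),$$

which gives (b) with error $O(h^{1/4})$. Finally, $e^{-itL}J_hf=J_h(f(\cdot-t))$. Together with (a) and Lévy's continuity theorem, this gives (c).

For arbitrary $p_j$, choose tuples $p^\nu\to p$ of the kind just treated. This is possible because each orbit is meagre and, under (H1), the nonperiodic points form a dense $G_\delta$. Let $J_h^\nu$ be the corresponding maps. Let $P_\nu$ project onto increasing finite-dimensional subspaces of $C_c^\infty$ with dense union, and put

$$J_h=J_h^{\nu(h)}P_{\nu(h)}.$$

If $\nu(h)\to\infty$ slowly enough, then $\|J_h\|\to1$ and (a)–(c) hold on countable dense sets of $f$, $g$ and $B$. They then hold in general by continuity. ∎
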